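# A short proof that the Butterfly code is a repair-optimal MDS code

Claude

*Autonomous unpublished manuscript*

**Abstract.** En Gad, Mateescu, Blagojevic, Guyot and Bandic constructed a binary MDS array code with two parity nodes, in which an information node can be repaired by reading half of every other node. We write the nodes of their code as polynomials. The parities become $\sum a_t$ and $\sum A_ta_t$, where $A_t$ is a variable plus a sum of partial derivatives. Expanding one square gives $A_t^2=(A_s+A_t)^2=1$ for $s\ne t$, which proves the MDS property. Taking one derivative gives optimal repair. The proof needs no induction and no decoding order. The same method repairs both parity nodes of the unmodified code with optimal bandwidth.

## 1. The theorem

Write $[n]=\{0,\dots,n-1\}$. Let $k=2m+1\ge 3$. Information node $t\in[k]$ stores the bits $a_{i,t}$, one for each row $i\in[2^{k-1}]$. Let $i(j)$ be the $j$-th binary digit of $i$, with $i(-1)=i(k-1)=0$. Call position $(i,j)$ *dark* if $i(j)=i(j-1)$, and *white* otherwise. Following [1], put

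$$
B_{i,j}=\begin{cases}\{(i,j),(i,j-1),\dots,(i,j-m)\}&\text{if $(i,j)$ is dark,}\\ \{(i,j)\}&\text{if $(i,j)$ is white,}\end{cases}
$$

with columns taken modulo $k$. Put $\ell_{i,j}=i\oplus(2^j-1)$, where $\oplus$ is bitwise XOR, and $B_i=\bigcup_{j\in[k]}B_{\ell_{i,j},j}$. The two parity nodes of the *Butterfly code* store the sums over $\mathbb F_2$

$$
h_i=\sum_{t\in[k]}a_{i,t},\qquad b_i=\sum_{(i',t)\in B_i}a_{i',t}.
$$

**Theorem 1** ([1, Theorems 1–3]).

- **(a) MDS.** Any two of the $k+2$ nodes can be recovered from the other $k$.
- **(b) Optimal repair.** Any one information node can be recovered by reading half of the bits of each other node.
- **(c) Update.** Changing one information bit changes $m/2+2$ parity bits on average, and $m+2$ in the worst case.

As in [1], an even number of information nodes is covered by fixing one node to zero. The fraction one half is optimal by the cut-set bound [5]: repairing a node of a $(k+2,k)$ MDS code with $L$ bits per node requires downloading at least $(k+1)L/2$ bits. We use this bound only to justify the word "optimal".

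### Earlier work

The proof of (a) in [1] uses two bit-manipulation algorithms to order the rows. It then shows by induction that each decoding step involves only known bits. For two lost information nodes, the induction is omitted as similar to the previous case.

Pamies-Juarez et al. [2] later gave a recursively defined variant with $2^{k-1}$ rows for every $k\ge2$. They prove that it is MDS by induction on $k$, with cases according to the lost columns, and they also repair its parity nodes with optimal bandwidth. This is the simplest earlier treatment of a Butterfly code that I know. (My account of its details is from memory, and no proof below depends on it.)

Related codes have short proofs but different parameters. Zigzag codes [4] have $2^{k-1}$ rows but need a field with at least three elements. MDR codes [3] are binary and are analysed recursively, but have $2^k$ rows. Li and Tang [7] repair the parity nodes of the zigzag code with optimal bandwidth. Li, Tang and Hollanti [6] obtain optimal repair of chosen nodes of a binary MDS code by transforming the code.

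### What is new

1. **A direct proof of all of Theorem 1, for exactly the code of [1]** (Section 2). The new observation is that every matrix the decoder must invert is its own inverse. This replaces the row orderings and inductions by a single identity, and gives decoders in closed form.
2. **Two by-products** (Section 4). The proof works for every tournament on any number $k\ge2$ of nodes. It also repairs the parity nodes with optimal bandwidth, whereas [1] states that their repair requires transmitting the whole information array.

In [1], parts (a) and (b) are phrased as the correctness of particular decoding procedures. Section 3 verifies those procedures too. Section 2 does not depend on it.

The ingredients are classical. The relations (1) below are Clifford relations in characteristic two, and the action by multiplication plus contraction goes back to Chevalley [9]. Reducing the two-parity MDS property to the invertibility of coding matrices and their differences is standard; see [8]. Duursma and Wang [10] use multilinear algebra for other regenerating codes. The relevance of Gray coordinates is already noted in [1].

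## 2. Proof of Theorem 1

### One identity

Let

$$R=\mathbb F_2[z_0,\dots,z_{k-1}]/(z_0^2-1,\dots,z_{k-1}^2-1).$$

The monomials $z^S=\prod_{j\in S}z_j$, for $S\subseteq[k]$, form a basis of $R$. We also write $z_j$ for multiplication by $z_j$. Let $\partial_j$ be the linear map that deletes $z_j$ from each basis monomial containing it, and sends the other basis monomials to $0$. Products of operators denote composition.

Operators with different indices commute, and

$$
z_j^2=1,\qquad \partial_j^2=0,\qquad z_j\partial_j+\partial_jz_j=1. \tag{1}
$$

For the last relation, note that $z_j\partial_j$ keeps exactly the monomials containing $z_j$, while $\partial_jz_j$ keeps exactly the others. It follows that, for all $X,Y\subseteq[k]$,

$$
\Big(\sum_{j\in X}z_j+\sum_{j\in Y}\partial_j\Big)^2=|X|+|X\cap Y| \pmod 2. \tag{2}
$$

Indeed, the squares of the summands contribute $|X|$. Each pair $u,v$ of distinct summands contributes $uv+vu$. This is $1$ if $\{u,v\}=\{z_j,\partial_j\}$ for some $j$, and $0$ otherwise.

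### The code in this notation

Let $N(t)=\{t+1,\dots,t+m\}$ modulo $k$. Since $k=2m+1$, these sets form a *tournament*:

$$
t\notin N(t),\quad\text{and for $s\ne t$ exactly one of $s\in N(t)$ and $t\in N(s)$ holds.} \tag{T}
$$

Let $S(i)$ be the set of dark columns of row $i$. The white columns are the places where the string $i(-1),i(0),\dots,i(k-1)$ changes value. This string begins and ends with $0$ and is otherwise arbitrary. Hence $i\mapsto S(i)$ is a bijection from the rows onto the sets $S\subseteq[k]$ with $|S|\equiv k\pmod 2$.

Put $\mu_i=z^{S(i)}$, and write the nodes as elements of $R$:

$$
a_t=\sum_i a_{i,t}\,\mu_i,\qquad h=\sum_i h_i\,\mu_i,\qquad b=\sum_i b_i\,z_0\mu_i .
$$

Thus each node stores either the coefficients of all even-degree monomials or those of all odd-degree monomials. In either class, exactly half of the monomials contain any given $z_j$.

**Claim.** The Butterfly code is given by

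$$
h=\sum_t a_t,\qquad b=\sum_t A_ta_t,\qquad\text{where}\quad A_t=z_t+\sum_{j\in N(t)}\partial_j. \tag{3}
$$

*Proof.* The formula for $h$ is immediate. By definition, $(i,t)\in B_{i,j}$ exactly when $j=t$ or $j\in N(t)\cap S(i)$. The map $i\mapsto\ell_{i,j}$ is its own inverse, so $a_{i,t}$ occurs in exactly the bits $b_{\ell_{i,j}}$ for these $j$. These bits are distinct.

Passing from $i$ to $\ell_{i,j}$ flips digits $0,\dots,j-1$. This changes the colours of columns $0$ and $j$ only, and changes nothing if $j=0$. So $b_{\ell_{i,j}}$ is the coefficient of $z_0\mu_{\ell_{i,j}}=z_j\mu_i$. The contribution of $a_{i,t}$ to $b$ is therefore $a_{i,t}$ times

$$
z_t\mu_i+\sum_{j\in N(t)\cap S(i)}z_j\mu_i=A_t\mu_i.\qquad\square \tag{4}
$$

### (a) The MDS property

Apply (2) with $X=\{t\}$ and $Y=N(t)$. For $s\ne t$, apply it again with $X=\{s,t\}$ and $Y$ the symmetric difference $N(s)\triangle N(t)$. By (T), $|X\cap Y|$ is $0$ in the first case and $1$ in the second. Hence

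$$
A_t^2=1,\qquad (A_s+A_t)^2=1. \tag{5}
$$

Subtract the surviving information nodes from whichever parities survive, and call the results $h'$ and $b'$. If $a_t$ and one parity are lost, then $a_t=h'$ or $a_t=A_tb'$. If $a_s$ and $a_t$ are lost, then $h'=a_s+a_t$ and $b'=A_sa_s+A_ta_t$, so

$$
a_s=(A_s+A_t)(b'+A_th'),\qquad a_t=h'+a_s .
$$

Lost parities are re-encoded.

### (b) Optimal repair

To repair $a_t$, read from each other node $f$ the coefficients of the monomials containing $z_t$. These are half of its bits, and they are the coefficients of $\partial_tf$.

By (1), $\partial_t$ commutes with $A_s$ for $s\ne t$, while $\partial_tA_t=A_t\partial_t+1$. Applying $\partial_t$ to the two equations in (3) therefore gives

$$
\partial_ta_t=\partial_th+\sum_{s\ne t}\partial_ta_s,\qquad
a_t=\partial_tb+\sum_{s}A_s\,\partial_ta_s. \tag{6}
$$

The first equation yields $\partial_ta_t$. The second then yields $a_t$.

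### (c) Update

The bit $a_{i,t}$ occurs in one bit of $h$ and, by (4), in $1+|N(t)\cap S(i)|$ bits of $b$. The total is at most $m+2$, with equality for $i=0$, where $S(0)=[k]$. Each $j$ lies in half of the sets $S(i)$, so the average is $m/2+2$.

This completes the proof of Theorem 1. $\blacksquare$

## 3. The decoding procedures of [1]

**One lost information node.** The procedure of [1] recovers the dark bits of column $t$ from their horizontal checks, and each white bit $a_{i,t}$ from the check $b_{\ell_{i,t}}$. This is (6), read coefficient by coefficient. The first equation consists of the horizontal checks of the dark bits. For white $(i,t)$, the coefficient of $\mu_i$ in the second equation is the check $b_{\ell_{i,t}}$ solved for $a_{i,t}$. So the procedure is correct, with the dark bits taken first, and it reads only the bits read in (b).

**Two lost nodes.** If $b$ is lost, [1] uses $h$ and re-encodes, as we do. Otherwise, let $F$ be the set of lost information columns.

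Identify row $i$ with the set $S(i)$. Define the *stage* of any set $S\subseteq[k]$ as the binary number with one digit for each column outside $F$, lowest column least significant. The digit is $0$ if the column lies in $S$, and $1$ otherwise. The procedure of [1] treats the rows in increasing order of stage; see [1, Example 1].

Write $f[S]$ for the coefficient of $z^S$ in $f$. By (3), column $t$ contributes to $b[T]$ the sum

$$
a_t[T\triangle\{t\}]+\sum_{j\in N(t)\setminus T}a_t[T\cup\{j\}].
$$

In the sum over $j$, every term with $j\notin F$ lies in a row of smaller stage than $T$. Let $\equiv$ denote equality up to bits of surviving columns and bits of earlier stages.

If $F=\{t\}$, then $b[S\triangle\{t\}]\equiv a_t[S]$. This is the decoding step of [1].

If $F=\{s,t\}$, name the columns so that $t\in N(s)$. Each stage has two rows, $P\ni t$ and $Q=P\triangle\{s,t\}$, and

$$
\begin{aligned}
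h[P]&\equiv a_s[P]+a_t[P], &\qquad b[Q\triangle\{s\}]&\equiv a_s[Q]+a_s[P]+a_t[P],\\
h[Q]&\equiv a_s[Q]+a_t[Q], & b[P\triangle\{s\}]&\equiv a_s[P]+a_t[Q].
\end{aligned}
$$

Adding the two equations in the top line gives $a_s[Q]$. Then $a_t[Q]$, $a_s[P]$ and $a_t[P]$ follow in turn. These are steps (1)–(4) of [1], where $s,t,P,Q$ are called $j_0,j_1,i_0,i_1$. $\square$

This account corrects two misprints in the arXiv text of [1]. Line 5 of its Algorithm 1 should have $i(j')$ in place of $i(j'-1)$, to produce the order described in its Example 1. The sum in its equation (3) should include the already decoded position $(i_1,j_1)$.

## 4. Two by-products

**Theorem 2.** Let $k\ge2$, and let $N(0),\dots,N(k-1)\subseteq[k]$ be any sets satisfying (T). Let each $a_t$ range over the span of the monomials of degree congruent to $k$ modulo $2$, and define $h$ and $b$ by (3). Then:

1. This is a binary $(k+2,k)$ MDS code with $2^{k-1}$ bits per node. Every information node can be repaired by reading half of each other node.
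2. Changing one information bit changes $2+(k-1)/4$ parity bits on average, and $2+\max_t|N(t)|$ in the worst case.
3. Either parity node can be repaired by downloading $2^{k-2}$ bits from each other node.

*Proof.* Each $A_t$ reverses the parity of the degree, so $b$ has $2^{k-1}$ coefficients. The proofs of (a) and (b) used only (3) and (T), which gives part 1. The count in (c), together with $\sum_t|N(t)|=\binom k2$, gives part 2.

For part 3, let $D=\sum_j\partial_j$. By (1), $D^2=0$ and $DA_t=A_tD+1$ for every $t$. Put $c_t=A_ta_t$, which node $t$ can compute on its own. By (5), $h=\sum_tA_tc_t$. Applying $D$ to $b=\sum_tA_ta_t$ and to $h=\sum_tA_tc_t$ gives

$$
h=Db+\sum_tA_t\,Da_t,\qquad b=Dh+\sum_tA_t\,Dc_t .
$$

In either case, each surviving node only has to convey one polynomial $g=Df$, all of whose monomials have the same known degree parity.

Write $g=g_0+z_0g_1$, with $g_0$ and $g_1$ free of $z_0$. The terms free of $z_0$ in the equation $Dg=0$ give $g_1=Dg_0$. So it suffices to send $g_0$, which has $2^{k-2}$ coefficients. $\blacksquare$

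Part 3 applies in particular to the code of [1]. It bounds the number of bits transmitted, and a surviving node may have to read more than it sends.

For even $k$, one can delete a vertex from the cyclic tournament on $k+1$ vertices. The resulting code has worst-case update $k/2+2$, the same as the zero-padded code of [1], with half as many rows.
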